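\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dfn}[1]{{\bf #1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Automatic real analyticity and ellipticity]{Automatic real analyticity and a Petrovsky theorem for free differential inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

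\begin{document}

\begin{abstract}
We remove the one variable theorem from the ``royal road'' approach to automatic analyticity. A function of noncommuting self-adjoint matrices is real analytic as soon as its normalized compressions are equicontinuous at one scalar point. It follows that every locally bounded free subharmonic function is real analytic. More generally, let $P$ be a real homogeneous polynomial of positive degree in $d$ variables. We show that the locally H\"older free functions satisfying the matrix inequality
\[
P(\partial_t)f(X_1+t_1H,\ldots,X_d+t_dH)\geq 0
\]
are all real analytic if and only if $P$ is elliptic. Moreover, a global free subharmonic function of polynomial growth is a noncommutative polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out which differential inequalities force a function of matrices to be analytic. In \cite{ptdregal, ptdroyal}, Pascoe and Tully-Doyle showed how to carry automatic analyticity from one variable to several, commuting or not. Their ``royal road'' begins from an axiom called one variable knowledge, which says that the function is already analytic along lines. In their applications it is supplied by the following classical result.

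\begin{theorem}[L\"owner \cite{lo34}, Kraus \cite{kraus}]
A function on an open interval which is matrix monotone or matrix convex is real analytic.
\end{theorem}

For noncommuting variables we show that no such input is needed. This gives access to inequalities, such as $\Delta f\geq 0$, which prescribe no sign for a derivative along any single line.

Let $S_n$ denote the self-adjoint $n\times n$ complex matrices. For a $d$-tuple of matrices put $\norm{X}=\max_i\norm{X_i}$. For $X\in S_k^d$, let
\[
B_\R(X,r)=\bigcup_n\{Y\in S_{kn}^d : \norm{Y-X\otimes I_n}<r\},
\]
and let $B_\C(X,r)$ be the corresponding set of tuples of arbitrary complex matrices. A \dfn{free domain} is a set $\Omega\subseteq\bigcup_n S_n^d$ which is closed under direct sums and unitary conjugation and contains a ball $B_\R(X,r)$ about each of its points. A \dfn{free function} on $\Omega$ sends $\Omega\cap S_n^d$ to $S_n$ and satisfies
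\[
f(X\oplus Y)=f(X)\oplus f(Y),\qquad f(U^*XU)=U^*f(X)U
\]
for unitary $U$. It is \dfn{locally bounded} if it is bounded on a ball about each point. It is \dfn{locally H\"older} if $\norm{f(X)-f(Y)}\leq C\norm{X-Y}^\alpha$ on a ball about each point, for some $C$ and some $0<\alpha<1$. It is \dfn{real analytic} if about each point it continues to a bounded function on some $B_\C(X,\rho)$ which is holomorphic at every matrix size. All three notions are thus uniform in the size.

\begin{theorem}[Pascoe, Tully-Doyle \cite{ptdroyal}]
A locally bounded free function on a convex free domain which is matrix monotone or matrix convex is real analytic.
\end{theorem}

For $t\in\R^d$ and a single matrix $H\in S_n$, write $tH=(t_1H,\ldots,t_dH)$. A \dfn{slice} of $f$ is a function of the form
\[
u(t)=\ip{f(X+tH)v}{v},\qquad X\in S_n^d,\quad H\in S_n,\quad v\in\C^n,
\]
on the open subset of $\R^d$ where it makes sense. We call $f$ \dfn{subharmonic} if all its slices are subharmonic. When $d=1$ this is matrix convexity. Given a real homogeneous polynomial $P$, we call a continuous $f$ a \dfn{$P$-subsolution} if every slice satisfies $P(\partial)u\geq0$ as a distribution. Examples are $\re h(\sum\zeta_iX_i)$, with $h$ entire and $\zeta$ a complex zero of $P$, and, for $P$ of even degree, $(I-\sum\xi_iX_i)^{-1}$ near $0$, with $\xi$ real and $P(\xi)\geq0$.

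This notion of subharmonicity is due to Helton, McAllaster and Hernandez \cite{hmh}, who studied polynomials and proposed the study of other free differential equations and inequalities. Nelson \cite{nelson} took this up for polynomials. The narrower class of free plurisubharmonic functions was described for polynomials in \cite{ghv}, for rational functions in \cite{dhkmv}, and for real analytic functions in \cite{pascoepsh}. In all of these works analyticity is part of the hypothesis. We prove that it is a consequence.

\begin{theorem}[Subharmonic functions are analytic]\label{mainsub}
Every locally bounded free subharmonic function is real analytic. In fact, if $\norm{f}\leq M$ on $B_\R(X,r)$, then $f$ continues to $B_\C(X,cr)$ with bound $48M$, where $c>0$ depends only on $d$.
\end{theorem}

Recall that $P$ is \dfn{elliptic} if it has no zero in $\R^d\setminus\{0\}$. By Petrovsky's theorem \cite{petrovsky}, this is exactly the condition for all solutions of the equation $P(\partial)u=0$ to be analytic. The classical inequality $P(\partial)u\geq 0$ always has nonanalytic solutions. For free functions, the inequality is as rigid as the equation.

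\begin{theorem}[Free Petrovsky theorem]\label{mainpet}
Let $P$ be a real homogeneous polynomial of positive degree in $d$ variables. All locally H\"older $P$-subsolutions are real analytic if and only if $P$ is elliptic.
\end{theorem}

Both theorems come from one criterion, Theorem \ref{road}, which we verify in Propositions \ref{subcontrol} and \ref{petcontrol}. The criterion also gives a short proof of the analyticity in the theorems of L\"owner and Kraus. Since it is scale invariant, we obtain the following corollary.

\begin{corollary}\label{liouville}
Let $f$ be a free function on $\bigcup_n S_n^d$ with $\norm{f(X)}\leq C(1+\norm X)^\beta$. Suppose that $f$ is subharmonic, or that $f$ is a subsolution for an elliptic $P$ and is $\alpha$-H\"older on every ball for some fixed $\alpha$. Then $f$ is a noncommutative polynomial of degree at most $\beta$.
\end{corollary}

In particular, bounded global free subharmonic functions are constant for every $d$, although the classical statement fails for $d\geq3$.

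When $P$ is elliptic and $\deg P=2$ or $\deg P>d$, local boundedness can replace the H\"older hypothesis in Theorem \ref{mainpet}, as we note at the end of the paper. We do not know whether it can in the remaining cases.

\section{Automatic analyticity}

Let $f$ be a free function. Given $Y\in S_k^d$ in its domain, $H\in S_k$ and a unit vector $v\in\C^k$, define
\[
f_{Y,H,v}(X)=(v^*\otimes I)\big[f(Y\otimes I+H\otimes X)-f(Y)\otimes I\big](v\otimes I).
\]
We call $f_{Y,H,v}$ a \dfn{vassal} of $f$. It is again a free function of $d$ variables, and it vanishes at $0$. Up to additive constants, its slices are slices of $f$. So vassals inherit the properties of being subharmonic and of being a $P$-subsolution.

Let $B$ be a ball in the domain of $f$ and let $0<s<1$. We say that $f$ is \dfn{$s$-controlled} on $B$ if it satisfies the following.
\begin{description}
\item[Control] If $g=f_{Y,H,v}$, where $H\geq0$ and $Y\otimes I+H\otimes X\in B$ for all $X\in B_\R(0,1)$, then
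\[
|g(t)|\leq\frac1{8d}\sup_{B_\R(0,1)}\norm g\qquad\text{for all } t\in\R^d \text{ with } \norm t\leq s.
\]
\end{description}
This is our only axiom. We do not assume that $f$ is measurable.

\begin{theorem}[The royal road without one variable knowledge]\label{road}
Suppose that $f$ is $s$-controlled and bounded by $M$ on $B_\R(X_0,r)$. Then $f$ continues holomorphically to $B_\C(X_0,sr/320)$ with bound $48M$.
\end{theorem}

After rescaling we may take $r=2$. Put $\ep=s/8$. Fix $X\in B_\R(X_0,1)$ of size $k$, a tuple $K\in S_k^d$ with $\norm K\leq 1$, and a unit vector $v$. Let
\[
h(x)=\ip{f(X+xK)v}{v},\qquad -1\leq x\leq 1.
\]
Diagonalizing a self-adjoint contraction $J$ shows that
\[
h(J)=(v^*\otimes I)f(X\otimes I+K\otimes J)(v\otimes I).
\]
The main step is that, for tridiagonal $J$, the corner entry of $h(J)$ is exponentially insensitive to the far end of $J$.

\begin{lemma}\label{jacobi}
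Let $J$ be a real symmetric tridiagonal $N\times N$ matrix with $\norm J\leq\ep$, and let $J_n$ be its upper left $n\times n$ block. Then
\[
|h(J)_{11}-h(J_n)_{11}|\leq2^{-n}M,\qquad 1\leq n\leq N.
\]
\end{lemma}

\begin{proof}
An \emph{$n$-extension} consists of a tuple $Z\in S^d_{kp}$, for any $p$, and orthonormal vectors $e_1,\ldots,e_n\in\C^p$ such that, for all $i$,
\begin{enumerate}
\item[(a)] $Z_i(w\otimes e_j)=K_iw\otimes\sum_{l\leq n}J_{lj}e_l$ for all $j<n$ and $w\in\C^k$,
\item[(b)] $\pm Z_i+\frac12\Pi_n\leq I$, where $\Pi_j=I_k\otimes e_je_j^*$.
\end{enumerate}
Its \emph{value} is $\ip{f(X\otimes I+Z)\,v\otimes e_1}{v\otimes e_1}$. Let $\omega_n$ be the diameter of the set of values of $n$-extensions. Then $\omega_1\leq2M$. The tuple $K\otimes J$ with the standard basis is an $n$-extension for each $n\leq N$, with value $h(J)_{11}$. We claim that, for $n<N$,
\begin{equation}\label{claim}
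\text{each $(n+1)$-extension has value within $\omega_n/4$ of $h(J_n)_{11}$.}
\end{equation}
This gives $\omega_{n+1}\leq\omega_n/2$, hence $\omega_n\leq2^{2-n}M$, and the lemma follows.

Let $Z$ be an $(n+1)$-extension. Cut the bond between $e_n$ and $e_{n+1}$ by setting
\[
C=J_{n+1,n}\,K\otimes(e_ne_{n+1}^*+e_{n+1}e_n^*),\qquad Z^0=Z-C.
\]
By (a), $Z^0=(K\otimes J_n)\oplus W$, where $W$ is the compression of $Z$ to $\C^k\otimes\{e_1,\ldots,e_n\}^\perp$. So $Z^0$ has value $h(J_n)_{11}$. Using $\ep\leq\frac14$ on the first summand and (b) on the second,
\[
\pm Z_i^0+\tfrac14(\Pi_n+\Pi_{n+1})+\tfrac12\Pi_n\leq I.
\]
Therefore, if $x\in\C^q$ is a unit vector and $E$ is a self-adjoint tuple of norm at most $\frac14$ supported on the range of $(\Pi_n+\Pi_{n+1})\otimes I_q$, then $Z^0\otimes I_q+E$, with the vectors $e_1\otimes x,\ldots,e_n\otimes x$, is an $n$-extension.

Split $C_i=C_i^+-C_i^-$ into positive and negative parts. Pass from $Z^0$ to $Z$ in $2d$ steps, each of which adds $\pm C_i^\pm$ to the $i$-th coordinate. Consider a step starting at $Z'$. We have $\norm{Z'-Z^0}\leq\ep\leq\frac18$. Let $g$ be the vassal of $f$ with data
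\[
X\otimes I+Z',\qquad H=C_i^\pm/s,\qquad v\otimes e_1.
\]
Since $\norm H\leq\frac18$, for $\norm T<1$ and a unit vector $x$ the number $\ip{g(T)x}{x}$ is the difference of the values of two $n$-extensions. So $\norm g\leq\omega_n$ on $B_\R(0,1)$. The step changes the value by $g(\pm s\be_i)$, where $\be_i$ is the $i$-th basis vector of $\R^d$. By control, this is at most $\omega_n/(8d)$ in modulus. Adding up the steps proves \eqref{claim}.
\end{proof}

We now prove the theorem. The last paragraph of the proof follows the mollification and normal families argument of \cite{ptdregal}.

\begin{proof}[Proof of Theorem \ref{road}]
Let $\mu$ be a finitely supported probability measure on $[-\ep,\ep]$. Let $J$ be its Jacobi matrix, that is, the matrix of multiplication by $x$ in the orthonormal polynomials of $L^2(\mu)$. Then $\int h\,d\mu=h(J)_{11}$, and $J_n$ depends only on the moments of $\mu$ of order less than $2n$. If $\mu'$ is another such measure with the same moments of order less than $2n$, Lemma \ref{jacobi} gives
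\[
\Big|\int h\,d\mu-\int h\,d\mu'\Big|\leq2^{1-n}M.
\]
(If either measure has fewer than $n$ atoms, then $\mu=\mu'$.)

A finitely supported real measure of norm one which annihilates the polynomials of degree less than $2n$ has the form $(\mu-\mu')/2$. By duality, on each finite subset of $[-\ep,\ep]$ the function $h$ is within $2^{-n}M$ of such a polynomial. By compactness, a single polynomial $p_n$ of degree less than $2n$ does this on the whole interval. Put $p_0=0$.

Bernstein's inequality \cite[Chapter 4]{dl} says that a polynomial of degree at most $l$ bounded by $1$ on $[-\ep,\ep]$ is bounded by $\varrho^l$ inside the ellipse with foci $\pm\ep$ and semiaxes summing to $\varrho\ep$. For $\varrho=5/4$, the ellipse contains the disk of radius $\rho=\ep/5$. On that disk,
\[
\sum_{n\geq0}|p_{n+1}-p_n|\leq\sum_{n\geq0}2^{1-n}(5/4)^{2n+1}M<12M.
\]
So $h$ continues to the disk with bound $12M$, whatever $X$, $K$ and $v$ were.

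Fix the size and $v$, and let $u(X)=\ip{f(X)v}{v}$. By the Cauchy estimates, $u$ is Lipschitz on $B_\R(X_0,1)$. Along lines through $X_0\otimes I$, its small mollifications have continuations with the same radius and bound. So the homogeneous Taylor polynomials $q_n$ of a mollification at that point satisfy $|q_n(K)|\leq12M(\norm K/\rho)^n$ for self-adjoint $K$. For a complex tuple $Z$, the $n$-th Fourier coefficient of $q_n(\frac12(e^{i\theta}Z+e^{-i\theta}Z^*))$ is $2^{-n}q_n(Z)$. Hence $\sum|q_n(Z)|\leq24M$ for $\norm Z<\rho/4=sr/320$. By Montel's theorem, $u$ continues to this complex ball with bound $24M$. By polarization $f$ continues as well, with numerical radius at most $24M$ and thus norm at most $48M$.
\end{proof}

\begin{corollary}\label{growth}
Suppose that $f$ is $s$-controlled on $B_\R(0,r)$ for every $r$, with the same $s$, and that $\norm{f(X)}\leq C(1+\norm X)^\beta$. Then $f$ is a noncommutative polynomial of degree at most $\beta$.
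\end{corollary}

\begin{proof}
Apply Theorem \ref{road} and the Cauchy estimates and let $r\to\infty$. At each size, $f$ is a polynomial of degree at most $\beta$ in the matrix entries. Its extension to complex tuples respects direct sums and unitary similarities, and hence all similarities by analytic continuation. Any function with these properties is a noncommutative polynomial of degree at most $\beta$ \cite[Theorem 6.1]{kvv}.
\end{proof}

As an illustration, suppose that $f$ is matrix monotone. Then so is any vassal $g$ with $H\geq0$. Assume $\norm g\leq1$ on $B_\R(0,1)$ and put $\gamma(x)=g(x,\ldots,x)$. For $0<x<\frac14$,
\[
\begin{pmatrix}x&0\\0&-\frac12\end{pmatrix}\leq\begin{pmatrix}2x&\sqrt x\\ \sqrt x&\frac12\end{pmatrix},
\]
and the right side has rank one. Applying $\gamma$ and comparing corner entries gives $\gamma(x)\leq4x$. Symmetrically, $\gamma(-x)\geq-4x$. So $|g(t)|\leq4\norm t$ for $\norm t<\frac14$, and $f$ is $\frac1{32d}$-controlled.

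\section{Subharmonic functions}

Bounded classical subharmonic functions are not equicontinuous when $d\geq2$. For free functions, matrices of size $d+2$ supply the missing estimate.

\begin{proposition}\label{subcontrol}
There is an $s$, depending only on $d$, such that every free subharmonic function is $s$-controlled on every ball in its domain.
\end{proposition}

\begin{proof}
It suffices to consider a subharmonic $g$ on $B_\R(0,1)$ with $g(0)=0$ and $\norm g\leq1$. Let $x,t\in\R^d$ have norm at most $\frac14$. Let $\tau_1,\ldots,\tau_d$ range over the Euclidean ball $U\subset\R^d$ of radius $\frac1{4d}$. On a space with orthonormal basis $w,v_0,\ldots,v_d$, define
\[
Z=xI+t(v_0w^*+wv_0^*)+\sum_{j=1}^d\tau_j(v_jw^*+wv_j^*)
\]
and $\Phi(\tau_1,\ldots,\tau_d)=\ip{g(Z)v_0}{v_0}$. Then $\Phi$ is subharmonic in each $\tau_j$, and
\[
\Phi(0)=\tfrac12\big(g(x+t)+g(x-t)\big).
\]

Suppose that the matrix $T$ with columns $\tau_j$ is invertible, and put $c=T^{-1}t$. The vector $v_0-\sum c_jv_j$ is a joint eigenvector of $Z$ with eigenvalue $x$. It is therefore an eigenvector of $g(Z)$ with eigenvalue $g(x)$. The projection of $v_0$ onto it has squared length $1/(1+|c|^2)$, so
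\[
\Phi(\tau_1,\ldots,\tau_d)\leq g(x)+2\min(1,|T^{-1}t|^2).
\]
For singular $T$ this holds with the minimum read as $1$. The right side is a Borel function, and we may apply the sub-mean value inequality in $\tau_d,\ldots,\tau_1$ in turn to get
\[
g(x+t)-2g(x)+g(x-t)\leq\eta(t):=\frac4{|U|^d}\int_{U^d}\min(1,|T^{-1}t|^2)\,dT.
\]
By dominated convergence, $\eta(t)\to0$ as $t\to0$.

Let $N=32d$ and $\norm t\leq\frac1{4N}$. The increments $\Delta_j=g((j+1)t)-g(jt)$ satisfy $\Delta_j\leq\Delta_{j-1}+\eta(t)$ for $|j|\leq N$. Compare $\Delta_0=g(t)$ with the average of the $\Delta_j$ over $0\leq j<N$ and over $-N\leq j<0$. This gives
\[
|g(t)|\leq\frac1N+N\eta(t),
\]
which is at most $\frac1{8d}$ once $\norm t$ is small in terms of $d$.
\end{proof}

With Theorem \ref{road} and Corollary \ref{growth}, this proves Theorem \ref{mainsub} and the subharmonic case of Corollary \ref{liouville}.

\section{Petrovsky's theorem}

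A general elliptic operator has no sub-mean value inequality, and its fundamental solution can change sign near the pole \cite{grs}. We will instead prove a Liouville theorem, by turning a nonconstant global subsolution into a nonconstant global subharmonic function. Control then follows by rescaling, as in Simon's proof of the Schauder estimates \cite{simon}.

Until the proof of Theorem \ref{mainpet}, $P$ is homogeneous of degree $2m\geq2$ and positive on $\R^d\setminus\{0\}$, and $0<\alpha<1$ is fixed. Write
\[
[g]=\sup_{X\neq Y}\frac{\norm{g(X)-g(Y)}}{\norm{X-Y}^\alpha},
\]
where $X,Y$ run over pairs of equal size.

\begin{proposition}\label{rigid}
Every $P$-subsolution $g$ on $\bigcup_nS_n^d$ with $[g]<\infty$ is constant.
\end{proposition}

We argue by induction on $d$. In the lemmas below, if $d>1$, we assume the proposition for all positive forms in $d-1$ variables.

Let $\EE$ be a finite dimensional Hilbert space. An \dfn{$\EE$-function} $G$ assigns to each $X\in S_n^d$ a self-adjoint operator on $\EE\otimes\C^n$, respects direct sums and unitary conjugation in $X$, and has $[G]<\infty$. Its entries are $G_{x,y}=(y^*\otimes I)G(x\otimes I)$ for $x,y\in\EE$. We abbreviate $G_{x,x}$ to $G_x$. A space $\VV$ of $\EE$-valued polynomials on $\R^d$ of degree less than $m$ is \dfn{admissible} for $G$ if
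\[
P(\partial_t)\ip{G(X+tH)y(t)}{y(t)}\geq0
\]
for all $n$, $X\in S_n^d$, $H\in S_n$ and $y\in\VV\otimes\C^n$. Adding a constant $\Gamma\otimes I$ to $G$ does not affect admissibility, because $P(\partial)$ annihilates polynomials of degree $2m-2$.

For a complex space $L$ of linear forms on $\C^d$, let $\C[L]$ be the unital algebra of polynomials that it generates. Let $\FF_L$ be the set of $\C$-functions for which the elements of $\C[L]$ of degree less than $m$ form an admissible space. Thus $\FF_0$ consists of the functions in Proposition \ref{rigid}. The plan is to enlarge $L$ one dimension at a time.

A \dfn{normalized vassal} is $\norm H^{-\alpha}g_{Y,H,v}$, for any self-adjoint $H\neq0$. For an $\EE$-function we apply this operation to each entry. It preserves admissibility and does not increase the seminorm of any entry. If $g$ is a $\C$-function with $[g]=1$, then changing one coordinate at a time produces $Y$, $H\neq0$ and $i$ with $\norm{g(Y+\be_iH)-g(Y)}\geq\norm H^\alpha/(2d)$. So some normalized vassal has modulus at least $\frac1{2d}$ at one of the $\be_i$. By the Arzel\`a--Ascoli theorem we obtain the following.
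\begin{description}
\item[Compactness] If $g_\nu\in\FF_0$ and $[g_\nu]=1$, then along a subsequence suitable normalized vassals of the $g_\nu$ converge, locally uniformly at each size, to a nonconstant member of $\FF_0$.
\end{description}

\begin{lemma}\label{cs}
If the constants are admissible for $G$, then
\[
[G_{x,y}]\leq C([G_x]+[G_y]),
\]
where $C$ depends only on $P$ and $\alpha$.
\end{lemma}

\begin{proof}
Fix $X$, $H$ and unit vectors $a,b$. Put
\begin{align*}
u(t)&=\ip{G_{x,y}(X+tH)a}{b},\\
w(t)&=\ip{G_x(X+tH)a}{a}+\ip{G_y(X+tH)b}{b}.
\end{align*}
Admissibility gives $P(\partial)(w+2\re\lambda u)\geq0$ whenever $|\lambda|=1$.

Let $\psi$ be a real radial Schwartz function with $\hat\psi$ supported in an annulus and $\sum_{j\in\mathbb Z}\hat\psi(2^j\xi)=1$ for $\xi\neq0$. The Littlewood--Paley description of H\"older spaces \cite[Section 1.4]{grafakos} says that an $\alpha$-H\"older function $u$ on $\R^d$ satisfies
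\[
[u]\leq C\sup_{R>0}R^{-\alpha}\norm{u(R\,\cdot)*\psi}_\infty.
\]
By ellipticity, $\psi=P(\partial)\theta$ for a real Schwartz function $\theta$. Choose a multiple $\chi$ of $(1+|t|^2)^{-d-1}$ with $\chi\geq|\theta|$. Convolve $P(\partial)(w\pm2\re\lambda u)\geq0$ with $\chi\mp\theta$, as the decay of these functions and their derivatives permits, and add. Since $P(\partial)\chi$ has integral zero, we get
\[
2|u*\psi|\leq w*P(\partial)\chi\leq C[w].
\]
The same applies to the dilates of $u$ and $w$. Hence $[u]\leq C[w]\leq C\norm H^\alpha([G_x]+[G_y])$. Changing one coordinate at a time finishes the proof.
\end{proof}

The next construction generalizes the matrix $Z$ of Proposition \ref{subcontrol}. Fix $A\in S_k^d$, a unit vector $e\in\C^k$ and a $k\times l$ matrix $K$. For $Y\in S_{ln}^d$ and a complex $p\times d$ matrix $T$ with columns $T_i$, let
\[
Z(T,Y)_i=\begin{pmatrix}I_p\otimes A_i\otimes I_n&T_i\otimes K\otimes I_n\\ T_i^*\otimes K^*\otimes I_n&Y_i\end{pmatrix}.
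\]
Given an $\EE$-function $G$, let $D(T,Y)$ be the compression of
\[
G(Z(T,Y))-G(Z(0,Y))
\]
to $\EE\otimes\C^p\otimes e\otimes\C^n$, regarded as an operator on $\EE\otimes\C^p\otimes\C^n$. The compression of the subtracted term is $\Gamma\otimes I\otimes I$ for an operator $\Gamma$ on $\EE$ independent of $Y$. If $U:\C^p\to\C^q$ is an isometry, then $Z(UT,Y)$ splits as the direct sum of $Z(T,Y)$ and copies of $A$, the latter corresponding to the orthogonal complement of the range of $U$. Suppressing identity factors, we conclude that
\begin{equation}\label{screen}
D(UT,Y)=UD(T,Y)U^*.
\end{equation}
Now also fix $Y_0\in S_l^d$ and $0\neq H_0\in S_l$. We call
\[
G'(X)=\norm{H_0}^{-\alpha}D(I_d,\,Y_0\otimes I+H_0\otimes X)
\]
a \dfn{derived function} of $G$. It is an $(\EE\otimes\C^d)$-function, $[G']\leq[G]$, and $G'_{x\otimes\zeta}=((G_x)')_\zeta$.

\begin{lemma}\label{derived}
If $\VV$ is admissible for $G$, then the elements of degree less than $m$ in $\VV\otimes\C^d+\VV\otimes t$ form an admissible space for $G'$. Here $t$ is regarded as a $\C^d$-valued polynomial.
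\end{lemma}

\begin{proof}
Let $y=\sum_{j=1}^dy_j\otimes\be_j+y_0\otimes t$ with all $y_j\in\VV\otimes\C^n$. For $\kappa>0$, put
\[
T=\begin{pmatrix}I_d\\ \kappa t^{\mathsf T}\end{pmatrix},\qquad \hat y=(y_1,\ldots,y_d,\kappa^{-1}y_0),
\]
and let $Y=Y_0\otimes I+H_0\otimes(X+tH)$. As a function of $t$, the tuple $Z(T,Y)$ has the form $\hat X+t\hat H$ with a single self-adjoint $\hat H$. So $P(\partial_t)\ip{D(T,Y)\hat y}{\hat y}\geq0$.

Write $T=U|T|$, where $|T|=(I+\kappa^2tt^{\mathsf T})^{1/2}$ and $U$ is an isometry. Since $T^*\hat y=y$, equation \eqref{screen} gives
\[
\ip{D(T,Y)\hat y}{\hat y}=\ip{D(|T|,Y)\,|T|^{-1}y}{|T|^{-1}y}.
\]
As $\kappa\to0$, this tends locally uniformly in $t$ to $\ip{D(I_d,Y)y}{y}$.
\end{proof}

We use the inductive hypothesis only in the next lemma. The eigenvector computation that ends its proof is a variant of the usual argument that bounded free holomorphic functions are continuous \cite{kvv}.

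\begin{lemma}\label{sensitive}
For each unit vector $\zeta\in\C^d$ there is a $c>0$ such that every $g\in\FF_0$ has a derived function with $[g'_\zeta]\geq c^2[g]$.
\end{lemma}

\begin{proof}
Multiplying $\zeta$ by a unimodular scalar, we may assume $\re\zeta\neq0$. Let $\sigma(g)$ be the supremum of $[g'_\zeta]$ over all derived functions. A derived function of $\norm H^{-\alpha}g_{Y,H,v}$ is also a derived function of $g$, namely the one with data
\[
Y\otimes I+H\otimes A,\quad v\otimes e,\quad H\otimes K,\quad Y\otimes I+H\otimes Y_0,\quad H\otimes H_0.
\]
So passing to a normalized vassal does not increase $\sigma$. Also, $\sigma$ is lower semicontinuous under pointwise limits. If the lemma fails, compactness therefore gives a nonconstant $g\in\FF_0$ with $\sigma(g)=0$. For this $g$ and every choice of $A,e,K$, the number $\ip{D(I_d,Y)\zeta}{\zeta}$ does not depend on $Y\in S_l^d$.

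For $\lambda>0$, let $T$ be $I_d$ with the extra row $\lambda\zeta^*$. Absorbing the last copy of $A$ into the lower right block and extending $K$ by zero, we can view $Z(T,Y)$ as a tuple $Z(I_d,Y_\lambda)$. Hence
\[
b=\ip{D(T,Y)(\zeta,0)}{(\zeta,0)}
\]
does not depend on $\lambda$. By \eqref{screen}, $D(T,Y)$ vanishes on $\ker T^*$, which contains $(\lambda\zeta,-1)$. So the last diagonal entry of $D(T,Y)$ is $\lambda^2b$. That entry is $O(\lambda^\alpha)$ as $\lambda\to\infty$, so $b=0$ and the entry vanishes identically. Now replace $K$ by $K/\lambda$ and let $\lambda\to\infty$. We find that, for all $A,K,Y$,
\begin{equation}\label{corner}
\text{the upper left block of } g\begin{pmatrix}A&\cc\zeta K\\ \zeta K^*&Y\end{pmatrix}\text{ is } g(A).
\end{equation}

Given $X$ and $H$, let
\[
\Theta=\begin{pmatrix}0&R\\0&1\end{pmatrix},\qquad W_i=I_2\otimes X_i+(\cc{\zeta_i}\Theta+\zeta_i\Theta^*)\otimes H.
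\]
The unit vectors $x_0=(1,0)$ and $x_1=(R,1)/\sqrt{R^2+1}$ satisfy $\Theta x_j=jx_j$. In an orthonormal basis beginning with $x_j$, the matrix $\Theta$ is upper triangular and $W$ has the form in \eqref{corner}. Thus
\[
(x_j^*\otimes I)g(W)(x_j\otimes I)=g(X+2j(\re\zeta)H),\qquad j=0,1.
\]
As $R\to\infty$ we have $|x_0-x_1|=O(1/R)$ and $\norm{g(W)}=O(R^\alpha)$. So $g(X+2(\re\zeta)H)=g(X)$. After a rotation of $\R^d$, the function $g$ does not depend on its last variable. If $d=1$, it is constant. If $d>1$, it is a subsolution for the positive form $P(\cdot,0)$ in $d-1$ variables, and is again constant. This is a contradiction.
\end{proof}

\begin{lemma}\label{enlarge}
If $\dim L<d$ and $\FF_L$ contains a nonconstant function, then so does $\FF_{L+\C\ell}$ for some linear form $\ell\notin L$.
\end{lemma}

\begin{proof}
Choose a unit vector $\zeta$ annihilated by $L$, and let $c$ be as in Lemma \ref{sensitive}. Start from $g\in\FF_L$ with $[g]=1$ and form derived functions $N\geq m$ times. At each stage, choose the data by applying Lemma \ref{sensitive} to the diagonal entry at $\zeta\otimes\cdots\otimes\zeta$, which lies in $\FF_0$ by Lemma \ref{derived}. The result is a $(\C^d)^{\otimes N}$-function $G$ for which $Q(z)=[G_{z^{\otimes N}}]$ satisfies
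\[
Q(\zeta)\geq c^{2N},\qquad Q(z)\leq|z|^{2N},\qquad Q(\lambda z)=|\lambda|^{2N}Q(z).
\]
By Lemma \ref{derived}, an admissible space for $G$ is spanned by the polynomials
\begin{equation}\label{span}
p(t)\,w_1\otimes\cdots\otimes w_N
\end{equation}
of degree less than $m$ in which $p\in\C[L]$ and each $w_j$ is either $t$ or a constant vector.

Give $\C^d$ the Hilbert space norm
\[
\norm z_*^2=|\ip z\zeta|^2+4c^{-2}|z-\ip z\zeta\zeta|^2,
\]
and let $z_N$ maximize the continuous function $Q$ on its unit sphere. Since $Q(z_N)\geq Q(\zeta)$, we have $|z_N|\geq c$. The component of $z_N$ orthogonal to $\zeta$ has length at most $c/2$. So the linear forms $\ell_N(z)=\ip z{z_N}_*$, which are bounded in $N$, satisfy
\begin{equation}\label{newform}
|\ell_N(\zeta)|\geq c/2.
\end{equation}
Divide $G$ by $Q(z_N)$, and put $g_N=G_{z_N^{\otimes N}}$. Now $[g_N]=1$ and $[G_{z^{\otimes N}}]\leq\norm z_*^{2N}$ for all $z$.

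Let $s_k(t)$ be the symmetrization of $t^{\otimes k}\otimes z_N^{\otimes(N-k)}$, so that
\[
(z_N+t)^{\otimes N}=\sum_k\binom Nks_k(t).
\]
We claim that, for $j,k<m$ and locally uniformly in $t$,
\begin{equation}\label{product}
\big[G_{s_j(t),s_k(t)}-\ell_N(t)^j\,\cc{\ell_N(t)}^{\,k}g_N\big]=O(N^{-1/2}).
\end{equation}
Write $t=\ell_N(t)z_N+t'$, so that $\ip{t'}{z_N}_*=0$. If $|a|=N^{-1/2}$, then
\[
\norm{z_N+at'}_*^{2N}=(1+\norm{t'}_*^2/N)^N\leq e^{\norm t_*^2}.
\]
By Lemma \ref{cs}, the seminorm of $G_{(z_N+at')^{\otimes N},(z_N+bt')^{\otimes N}}$ is therefore $O(1)$ on the torus $|a|=|b|=N^{-1/2}$. Integrating over the torus to extract the coefficient of $a^j\cc b^{\,k}$ gives
\[
\binom Nj\binom NkN^{-(j+k)/2}\,[G_{s_j(t'),s_k(t')}]=O(1).
\]
That is, $[G_{s_j(t'),s_k(t')}]=O(N^{-(j+k)/2})$. Since
\[
s_k(t)=\sum_{i\leq k}\binom ki\ell_N(t)^{k-i}s_i(t'),
\]
the claim follows.

Apply compactness to the $g_N$, and for each $N$ replace $G$ by its normalized vassal with the same data. This preserves \eqref{product} and the admissibility of \eqref{span}. Along a subsequence, $g_N$ converges to a nonconstant $g_\infty$ and $\ell_N$ converges to a form $\ell$. By \eqref{newform}, $\ell\notin L$. All entries of $G$ now vanish at $0$, so the differences in \eqref{product} tend to zero locally uniformly.

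Any $y\in\C[L+\C\ell]\otimes\C^n$ of degree less than $m$ can be written $y=\sum_{k<m}\ell^ky_k$, with $y_k\in\C[L]\otimes\C^n$ of degree less than $m-k$. Put $\hat y=\sum_ks_k\otimes y_k$. By \eqref{span},
\[
P(\partial_t)\ip{G(X+tH)\hat y(t)}{\hat y(t)}\geq0.
\]
By \eqref{product}, the function being differentiated tends locally uniformly to $\ip{g_\infty(X+tH)y(t)}{y(t)}$. Thus $g_\infty\in\FF_{L+\C\ell}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Suppose that $\FF_0$ contains a nonconstant function. Applying Lemma \ref{enlarge} $d$ times, we get a nonconstant $g$ with $[g]<\infty$ whose slices satisfy $P(\partial)(p^2u)\geq0$ for every real polynomial $p$ of degree less than $m$. Translates of slices are slices, so the same holds for a mollified slice $u$.

Take $p(t)=(\xi\cdot(t-t_0))^{m-1}$ with $\xi\in\R^d$, and evaluate at $t_0$. Only the quadratic Taylor term of $u$ contributes. Since $P(\partial)q=q(\partial)P$ for any form $q$ of degree $2m$, we obtain
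\[
\frac{(2m-2)!}2\tr\big(\nabla^2P(\xi)\,\nabla^2u(t_0)\big)\geq0.
\]

Some nonnegative combination $A$ of the Hessians $\nabla^2P(\xi)$ is positive definite. Otherwise, separation would give a nonzero real matrix $B\geq0$ with $\tr(B\nabla^2P(\xi))\leq0$ for all $\xi$. Then $x\mapsto P(B^{1/2}x)$ would be a nonconstant superharmonic function with a minimum at $0$, which is impossible.

So every slice of $g$ satisfies $\tr(A\nabla^2u)\geq0$ as a distribution. After the linear change of variables $A^{1/2}$, the function $g$ is subharmonic and is $O((1+\norm X)^\alpha)$. By Proposition \ref{subcontrol} and Corollary \ref{growth} it is constant, a contradiction.
\end{proof}

\begin{proposition}\label{petcontrol}
There is an $s$, depending only on $P$ and $\alpha$, such that a $P$-subsolution is $s$-controlled on any ball where it is $\alpha$-H\"older.
\end{proposition}

\begin{proof}
Let $g$ be an $\alpha$-H\"older subsolution on $B_\R(0,1)$ with $\norm g\leq1$. Let $[g]_r$ be its seminorm on $B_\R(0,r)$, and put
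\[
\Lambda=\sup_{0<r<1}(1-r)^\alpha[g]_r<\infty.
\]
Since $|g(t)-g(0)|\leq\Lambda(2\norm t)^\alpha$ for $\norm t<\frac12$, it is enough to bound $\Lambda$ in terms of $P$ and $\alpha$.

Suppose instead that $\Lambda\to\infty$ along a sequence of such $g$. Choose $r$ with $(1-r)^\alpha[g]_r>\Lambda/2$. Changing one coordinate at a time, we find $Y\in B_\R(0,r)$, $H\neq0$, $v$ and $i$ with
\[
|g_{Y,H,v}(\be_i)|\geq\frac\Lambda{2d}(2R)^{-\alpha},\qquad\text{where } R=\frac{1-r}{2\norm H}.
\]
The left side is at most $2$, so $R\to\infty$. On $B_\R(0,R)$, the subsolution $\Lambda^{-1}R^\alpha g_{Y,H,v}$ involves only the values of $g$ on $B_\R(0,\frac{1+r}2)$, and so has seminorm at most $1$. It vanishes at $0$ and has modulus at least $\frac1{4d}$ at $\be_i$. A subsequence therefore converges to a nonconstant member of $\FF_0$, contradicting Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainpet} and Corollary \ref{liouville}]
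Let $P$ be elliptic. If its degree is odd, then $d=1$, and replacing $H$ by $-H$ shows that slices satisfy $P(\partial)u=0$. We may then replace $P(t)$ by $tP(t)$. So we can assume that $P$ has even degree. It then has constant sign, which we make positive by negating $P$ and $f$ if necessary. Analyticity now follows from Proposition \ref{petcontrol} and Theorem \ref{road}. The remaining case of Corollary \ref{liouville} follows from Proposition \ref{petcontrol} and Corollary \ref{growth}.

Conversely, suppose that $P(\xi)=0$ for some real $\xi\neq0$. Take a nonzero real $h\in C_c^\infty(\R)$ and let $f(X)=h(\sum\xi_iX_i)$. Fourier inversion and the bound $\norm{e^{iA}-e^{iB}}\leq\norm{A-B}$ show that $f$ is Lipschitz. Each slice is a function of $\xi\cdot t$, and so is annihilated by $P(\partial)$. Yet $f$ is not real analytic.
\end{proof}

Finally, we justify the comment made at the end of the introduction. If $P$ is elliptic of degree two, a linear change of variables and of sign reduces to Theorem \ref{mainsub}. If $P$ is elliptic and $\deg P>d$, then $P(\partial)$ has a continuous fundamental solution. When $|u|\leq1$ and $P(\partial)u\geq0$ on the unit cube, the measure $P(\partial)u$ has uniformly bounded mass on a smaller cube. There, $u$ is the potential of that measure plus a uniformly bounded solution of the homogeneous equation. Such $u$ are equicontinuous at $0$, so control holds and Theorem \ref{road} applies directly.

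\end{document}
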